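\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Orb}{\mathcal{P}}
\newcommand{\Gen}{\mathcal{L}(H)}
\newcommand{\Rel}{\mathcal{R}(H)}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A Floer fundamental group for all closed manifolds]{A Floer fundamental group for all closed symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

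\begin{abstract}
Barraud showed that on a monotone or aspherical symplectic manifold, and for generic data, loops made of $1$-dimensional Floer moduli spaces generate the fundamental group. We prove this for every closed symplectic manifold, every non degenerate Hamiltonian and every compatible almost complex structure, and we describe the relations without a Morse function. As applications, we remove the base point term from Barraud's count of orbits with multiplicities, and we give a counterpart of the theorem in all degrees. Finally, an example on the torus $T^{2n}$ shows that the relations cannot be swept out by the curves of the moduli spaces of dimension less than $2n-7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the results}
Floer theory reads the topology of a symplectic manifold in the solutions of an elliptic equation. For homology, no assumption on the manifold is needed any longer. Floer's construction in the monotone case \cite{Floer} has been extended to all closed symplectic manifolds, first over the rationals \cite{FO,LT} and then over the integers \cite{BX2,Rez,BX3}.

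For the fundamental group, Barraud \cite{B} assembled the components of $1$-dimensional moduli spaces into ``Floer loops''. He proved that these loops generate $\pi_1$ when the manifold is monotone or aspherical and the data are generic. His proof walks along each moduli space from one end to the other, so it needs the components to be segments. On a general manifold multiply covered spheres may bubble off, and no choice of data is known to guarantee this. The aim of this paper is to remove both assumptions, and to find out which Floer curves are needed for the relations.

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Choose a non degenerate Hamiltonian $H$, a compatible almost complex structure $J$ and a point $\star\in M$. Orbits are graded by $|x|=\mu_{CZ}(x)+n$. As in \cite{B}, we use the spaces $\M(y,x)$ of Floer trajectories, the spaces $\M(x,\emptyset)$ and $\M(\emptyset,x)$ of discs, and the space $\M(\emptyset,\emptyset)$ of perturbed spheres. The symbol $\emptyset$ marks an end where the Hamiltonian term is turned off, and it is replaced by $\star$ when the curve has to start at the base point. These spaces are compactified, but they are \emph{not perturbed}.

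Floer loops are made of the spaces $\M(y,\emptyset)$ with $|y|=1$ or $y=\star$, joined along the spaces $\M(x,\emptyset)$ with $|x|=0$. Since there may now be infinitely many connected components, we replace them by the pieces of an arbitrarily fine finite partition into open and closed subsets. We call such a choice a \emph{resolution} (definition \ref{def:res}). It gives a finitely generated free group $\Gen$ of Floer loops. In the setting of \cite{B} the components form a resolution, and our loops are Floer loops in Barraud's sense.

\begin{theorem}\label{thm:gen}
For every closed connected symplectic manifold, every non degenerate $H$, every $J$ and $\star$, and every resolution, the evaluation $\ev:\Gen\to\pi_1(M,\star)$ is onto.
\end{theorem}

The relations of \cite{B} depend on an auxiliary Morse function. In section \ref{sec:rel} we build a finite $2$-complex $\K$ out of pairs and triples of Floer curves through a common point, together with a homomorphism $j_*:\Gen\to\pi_1(\K,\star)$. Let $\Rel$ be the kernel of $j_*$.

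\begin{theorem}\label{thm:rel}
In the same generality, $j_*$ and the evaluation induce isomorphisms
$$\Gen/\Rel\ \xrightarrow{\ \sim\ }\ \pi_1(\K,\star)\ \xrightarrow{\ \sim\ }\ \pi_1(M,\star).$$
\end{theorem}

Let $\rho(\pi_1(M))$ be the minimal number of generators of $\pi_1(M)$. Barraud deduced from his theorem the inequality $\nu_J(\star)+\sum_{|y|=1}\nu_J(y)\geq\rho(\pi_1(M))$, where the multiplicity $\nu_J(y)$ counts the segments in $\M(y,\emptyset)$. The term $\nu_J(\star)$ vanishes in Morse theory, and he asked how essential it is. We show that it can be dropped. The multiplicity $\nu$ below (definition \ref{def:mult}) is at most $\nu_J$ in his setting, so this is an improvement for monotone manifolds as well.

\begin{theorem}\label{thm:count}
In the same generality, $\displaystyle\sum_{|y|=1}\nu(y)\ \geq\ \rho(\pi_1(M))$.
\end{theorem}

The method also applies in higher degrees. By a \emph{domain} we mean a compact codimension $0$ submanifold of $M$, possibly empty.

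\begin{theorem}\label{thm:high}
Let $V$ and $V'$ be domains with $V=V'$ or $V\subset\Int V'$. Suppose that $u(+\infty)\in V'$ for all $u\in\M(x,\emptyset)$ with $|x|=k$, and for all $u\in\M(\emptyset,\emptyset)$ with $u(-\infty)\in V$. Then the map $H_k(M,V;L)\to H_k(M,V';L)$ vanishes for every local system $L$ on $M$.

Suppose moreover that $V=V'$ and that the hypothesis holds in all degrees $0,\dots,k$, where $k\geq2$. Then $V$ is connected, the map $\pi_1(V)\to\pi_1(M)$ is onto with perfect kernel, and the corresponding plus construction gives a $k$-connected map $V^+\to M$.
\end{theorem}

In Morse theory, the relations come from the $2$-dimensional unstable manifolds. By contrast, theorem \ref{thm:rel} uses the spaces $\M(\emptyset,x)$ with $|x|=0$, which have dimension $2n$, and theorem \ref{thm:high} leaves a perfect kernel. One would like to find all the relations in moduli spaces of small dimension. Our last result shows that this is impossible, even on the standard torus.

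\begin{theorem}\label{thm:ex}
Let $M=T^{2n}$ with its standard structure, $n\geq4$. There are data $(H,J,\star)$ and a connected open set $U\subset M$ with the following properties, which persist under small perturbations of the data.
\begin{enumerate}
\item The set $U$ contains every curve that starts at $\star$, or starts at an orbit of index at most $2n-3$, or ends at an orbit of index at least $5$. In particular it contains the curves of all the spaces $\M(y,x)$, $\M(y,\emptyset)$, $\M(\emptyset,x)$ of expected dimension less than $2n-7$.
\item For every fine enough resolution, some Floer loop is contractible in $M$ but not in $U$.
\end{enumerate}
\end{theorem}

Hence the loops that bound discs swept out by the curves in (1) do not normally generate $\Rel$. This applies for instance to the discs that \cite{B} associates with the orbits of index $2$. The same example shows that the plus construction in theorem \ref{thm:high} cannot be omitted.

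\subsection*{Relation to the Arnold conjecture and earlier work}
Steps, augmentations, Floer loops and multiplicities are all due to Barraud \cite{B}. The construction was adapted to symplectic isotopies of small flux by Barraud and Gadbled \cite{BG}. For stable Morse functions, Barraud and Bertuol \cite{BB} gave an intrinsic, possibly infinite, family of relations. They also observed that in that setting the critical points of index $2$ do not account for all the relations. Theorem \ref{thm:ex} is a stronger obstruction of this kind, in Floer theory itself.

Ono and Pajitnov \cite{OP} used the Floer complex of the universal cover to bound the number of orbits, and we also count curves on this cover. They found an orbit of index $1$ on any closed manifold with infinite fundamental group. Barraud found one with non zero multiplicity on any monotone or aspherical manifold with $\pi_1(M)\neq1$. Theorem \ref{thm:count} contains both statements. It counts orbits with multiplicities, so it does not conflict with the recent counterexamples to the Morse number forms of the Arnold conjecture \cite{OA1,OA2}. The Hamiltonian of theorem \ref{thm:ex} is in the spirit of these examples and of Damian's work on stable Morse functions \cite{Dam}; the point here is to control its Floer curves.

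Besides Gromov--Floer compactness, our analytic input for general manifolds is the perturbation theory of Bai and Xu \cite{BX1,BX2,BX3}, stated below as theorem \ref{thm:BX}. It realizes a proposal of Fukaya and Ono, developed by Parker, and it builds on the global charts of Abouzaid, McLean and Smith. It enters our proofs, but not our definitions or statements. We use it to replace the walks of \cite{B} by integer weights which are balanced on each piece separately.

\subsection{Organization of the paper}
Section \ref{sec:def} contains the definitions and the construction of the weights. Theorem \ref{thm:gen} is proved in section \ref{sec:gen}, and theorem \ref{thm:rel} in section \ref{sec:rel}. Section \ref{sec:app} is devoted to theorems \ref{thm:count} and \ref{thm:high}, and section \ref{sec:ex} to theorem \ref{thm:ex}.

\section{Main definitions and statements}\label{sec:def}

\subsection{Preliminaries}
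We fix $(M,\omega,H,J,\star)$ as above, with $J$ independent of time (see however remark \ref{rk:classical}). An \emph{orbit} is a contractible $1$-periodic orbit of $H$ with a capping, taken modulo the spheres on which both $\omega$ and $c_1$ vanish. Our conventions are that $X_H=J\nabla H$, and that $|x|$ is the Morse index when $x$ is a trivially capped critical point near which $H$ is autonomous with Hessian of norm less than $2\pi$.

Let $\chi:\R\to[0,1]$ be smooth and non increasing, equal to $1$ for $s\leq-1$ and to $0$ for $s\geq0$. We consider the finite energy solutions $u:\R\times S^1\to M$ of
\begin{equation}\label{eq:floer}
\partial_su+J(u)\,\partial_tu+c(s)\nabla H_t(u)=0
\end{equation}
in the following four cases.
$$
\begin{array}{c|c|c}
\text{space}&c(s)&\text{expected dimension}\\ \hline
\M(y,x)&1&|y|-|x|-1\\
\M(x,\emptyset)&\chi(s)&|x|\\
\M(\emptyset,x)&\chi(-s)&2n-|x|\\
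\M(\emptyset,\emptyset)&\chi(s-R)\chi(-s-R),\ R\geq0&2n+1
\end{array}
$$
The two arguments are the limits at $-\infty$ and $+\infty$, and $\emptyset$ stands for an arbitrary point. Solutions have to be compatible with the cappings; in the last case this means that $\omega$ and $c_1$ vanish on $u$. The first space is divided by translations, and in the last one $R$ varies.

These symbols always denote the Gromov--Floer compactifications, which are compact metrizable spaces. Their elements, called \emph{configurations} or simply curves, may be broken at orbits of any index and may carry trees of holomorphic spheres. Concatenation of configurations is continuous, and so are the values $u(\pm\infty)$ at the ends marked $\emptyset$. For $p\in M$, we write $\M(p,\cdot)\subset\M(\emptyset,\cdot)$ for the subspace where $u(-\infty)=p$, and we regard $p$ as a constant loop.

The \emph{path class} of a configuration from $y$ to $x$ is the homotopy class of the path from $y(0)$ to $x(0)$ that follows $\R\times\{0\}$ on the successive cylinders, and crosses a bubble tree if it has to reach an end point lying on it. Bubble trees are simply connected, so the path class is well defined and locally constant. The same holds for path classes taken in an open set containing the curves.

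An orbit $x$ is \emph{active} if both $\M(\emptyset,x)$ and $\M(x,\emptyset)$ are non empty. The energy is bounded on $\M(\emptyset,\emptyset)$, so by compactness there are finitely many active orbits. If the ends of a configuration are points or active orbits, then every orbit at which it is broken is active, as one sees by concatenation. We let $\Orb_k$ be the set of active orbits of index $k$, and $\Orb_1^\star=\Orb_1\sqcup\{\star\}$.

\subsection{Floer steps and loops}
A \emph{partition} of a compact space will always be a finite partition into open and closed subsets, called \emph{pieces}.

\begin{definition}\label{def:res}
A resolution is a partition of each of the spaces $\M(x,\emptyset)$, $\M(y,x)$ and $\M(y,\emptyset)$, for $x\in\Orb_0$ and $y\in\Orb_1^\star$, such that:
\begin{itemize}
\item[(R1)] the path class is constant on each piece of $\M(y,x)$;
\item[(R2)] for all pieces $\beta\subset\M(y,x)$ and $\alpha\subset\M(x,\emptyset)$, the set $\beta\times\alpha$ lies in a single piece of $\M(y,\emptyset)$.
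\end{itemize}
The pieces of $\M(x,\emptyset)$ are called augmentations, and those of $\M(y,\emptyset)$ are called steps through $y$.
\end{definition}

An open and closed subset of a product of two compact spaces is a finite union of products of open and closed subsets. Hence any family of partitions can be refined into a resolution. If all the spaces have finitely many connected components, these form the finest resolution. In the \emph{coarse} resolution, $\M(y,x)$ is divided according to the path class and the other spaces are not divided.

\begin{definition}
The graph $\Gamma_\star$ has the augmentations and the steps as vertices. It has one edge for each pair $(\beta,\alpha)$ as in (R2), joining the step that contains $\beta\times\alpha$ to $\alpha$. Its base vertex is the step $\sigma_\star\subset\M(\star,\emptyset)$ that contains the constant sphere with $R=0$. The group of Floer loops is $\Gen=\pi_1(\Gamma_\star,\sigma_\star)$.

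We denote by $\Gamma\subset\Gamma_\star$ the subgraph obtained by deleting the steps through $\star$ and their edges.
\end{definition}

The evaluation $\ev:\Gamma_\star\to M$ sends a piece of $\M(z,\emptyset)$ to $z(0)$, and an edge $(\beta,\alpha)$ to a path in the path class of $\beta$. It induces the homomorphism of theorem \ref{thm:gen}.

\begin{remark}
In the setting of \cite{B}, use the resolution by components. Then the augmentations are points. The step $\sigma_\star$ has valence $1$, the other segments have valence $2$, and the circles are isolated vertices. So $\Gen$ is the subgroup of Barraud's group formed by the loops that involve active orbits only. He evaluates a loop by $u\mapsto u(+\infty)$, and the paths $u(\cdot,0)$ provide a homotopy between his evaluation and ours.
\end{remark}

\subsection{Application}
\begin{definition}\label{def:mult}
The multiplicity of $y\in\Orb_1$ is
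$$\nu(y)=\sum_\sigma\big(\mathrm{valence}(\sigma)-1\big),$$
where $\sigma$ runs over the non isolated steps through $y$. We set $\nu(y)=0$ if $y$ is not active.
\end{definition}

In the situation of the previous remark, $\nu(y)=\nu_J(y)$ for active $y$. For the coarse resolution, $\nu(y)=\max(\kappa(y)-1,0)$, where $\kappa(y)$ counts the pairs made of an orbit $x\in\Orb_0$ and a path class realized in $\M(y,x)$. Augmentations play no role in this second count. We shall prove theorem \ref{thm:count} in the following more precise form.

\begin{theorem}\label{thm:gcd}
Let $\Gamma_1,\dots,\Gamma_l$ be the components of $\Gamma$, and let $G_i$ be the image of $\pi_1(\Gamma_i)$ in $G=\pi_1(M,\star)$, defined up to conjugacy. Then some of the indices $[G:G_i]$ are finite, and the greatest common divisor of the finite ones is $1$. Moreover
$$\rho(G)\leq b_1(\Gamma)\leq\sum_{y\in\Orb_1}\nu(y).$$
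\end{theorem}

\subsection{More notations and tools}
\subsubsection{Hybrid moduli spaces}
Let $f$ be a Morse function, with a Morse--Smale metric which is standard near the critical points. Let $\overline W{}^u(a)$ and $\overline W{}^s(a)$ be the spaces of possibly broken half lines of $-\nabla f$ that start, respectively end, at a critical point $a$. Let $\M_f(a,a')$ be the space of possibly broken lines from $a$ to $a'$. For an active orbit $x$, we use the spaces of \cite{PSS}:
\begin{align*}
\M_f(a,x)&=\overline W{}^u(a)\times_M\M(\emptyset,x),\\
\M_f(x,a)&=\M(x,\emptyset)\times_M\overline W{}^s(a),\\
\N_f(a,a')&=\overline W{}^u(a)\times_M\M(\emptyset,\emptyset)\times_M\overline W{}^s(a').
\end{align*}
We call them \emph{hybrid spaces}. Their expected dimensions are $|a|-|x|$, $|x|-|a|$ and $|a|-|a'|+1$. From now on ``dimension'' means expected dimension.

A \emph{face} of a $1$-dimensional hybrid space is a product of two $0$-dimensional spaces that maps to it by concatenation. The faces are of the following types:
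$$
\begin{array}{ll}
\M_f(a,x):&\M_f(a,b)\times\M_f(b,x),\quad \M_f(a,y)\times\M(y,x);\\[2pt]
\M_f(y,a):&\M(y,x)\times\M_f(x,a),\quad \M_f(y,b)\times\M_f(b,a);\\[2pt]
\N_f(a,a'):&\M_f(a,x)\times\M_f(x,a'),\quad\M_f(a,b)\times\N_f(b,a'),\\
&\N_f(a,b)\times\M_f(b,a').
\end{array}
$$
Holomorphic spheres of zero area are constant. So for $|a|=|a'|$, the part of $\N_f(a,a')$ where $R=0$ is empty if $a\neq a'$. If $a=a'$ it is a single point, which we call the constant sphere.

\subsubsection{Weights}
The next statement concerns the finitely many $1$-dimensional hybrid spaces and the factors of their faces.

\begin{theorem}[Bai--Xu]\label{thm:BX}
Each of these spaces $\M$ is the zero set of a section of an orbibundle over an orbifold with corners, called its chart. For each face $\M_1\times\M_2$ of $\M$, concatenation extends to an embedding of the product of the charts into the boundary of the chart of $\M$.

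The sections have perturbations, trivial on the spaces of gradient lines, whose zeros lie in arbitrarily small neighbourhoods of the original ones and which have the following properties. Let $\M'$ be the set of perturbed zeros with trivial isotropy.
\begin{enumerate}
\item In dimension $0$, $\M'$ is a finite set of signed points.
\item In dimension $1$, $\M'$ is a compact oriented $1$-manifold. Its boundary consists of the products $\M_1'\times\M_2'$ over the faces, each with a sign that depends only on the type of the face and on the indices. For $\N_f(a,a)$ one has to add the boundary points lying over $R=0$, which count for $\pm1$ in total.
\end{enumerate}
\end{theorem}

This is the construction of the PSS and SSP maps and of the chain homotopy for their composition in \cite[Theorems 1.1, 1.2, 1.6, 1.8 and Sections 3--4]{BX2}. The count over $R=0$ is the constant term in \cite[Theorem C]{BX2}. That paper normalizes $\omega$ and the actions to be integral, and the theory for arbitrary closed symplectic manifolds is developed in \cite{BX3}. The perturbations are built by induction on the energy, using the relative $C^0$-approximation theorem of \cite{BX1} at each stage; this is why they can be taken small on finitely many spaces at once. These papers add outer collars to the moduli spaces, which does not affect partitions. They also distinguish cappings by their area only, so that our spaces are open and closed parts of theirs.

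We only use theorem \ref{thm:BX} through the following lemma.

\begin{lemma}\label{lem:weights}
Let a partition of each $1$-dimensional hybrid space be given. There is a finitely supported integer valued function $w$ on each $0$-dimensional space, equal to the usual sign on gradient lines, such that for every piece $\sigma$ of a $1$-dimensional hybrid space
\begin{equation}\label{eq:balance}
\sum_{\text{faces}}\ \pm\sum_{(u,v)\in\sigma}w(u)w(v)=
\begin{cases}1&\text{if $\sigma$ contains a constant sphere with $R=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The inner sum runs over the points of the face that lie in $\sigma$, and the sign depends only on the type of the face and on the indices.
\end{lemma}

\begin{proof}
Partition the $0$-dimensional spaces so finely that, in every face, a product of two pieces lies in a single piece. The pieces of a space are disjoint compact subsets of its chart. Choose pairwise disjoint open neighbourhoods of them, first in dimension $1$ and then in dimension $0$. Take the latter so small that, whenever a product of two pieces lies in $\sigma$, the product of their neighbourhoods is mapped into the neighbourhood of $\sigma$. Now perturb so that all the zeros lie in these neighbourhoods.

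Pick one point in each piece of a $0$-dimensional space. Give it as weight the signed number of points of $\M'$ in the neighbourhood of this piece, and give weight $0$ to all other points. In dimension $1$, the points of $\M'$ in the neighbourhood of $\sigma$ form a compact oriented $1$-manifold. The signed count of its boundary points vanishes, and this is \eqref{eq:balance}.
\end{proof}

\begin{remark}\label{rk:classical}
If $M$ is monotone or aspherical, theorem \ref{thm:BX} is not needed. A small generic perturbation of the equations makes the moduli spaces regular \cite{FHS,PSS}, the new spaces are close to the old ones by Gromov--Floer compactness, and the same proof applies. In this case $J$ may depend on time as in \cite{B}, and all our results hold for such data too.
\end{remark}

\section{Generation of the fundamental group}\label{sec:gen}

We prove a localized statement, which will be needed in section \ref{sec:ex}. The main case is $V=U=M$.

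Let $V$ be a connected domain with $\star\in\Int V$, and let $U\supset V$ be a connected open set. Assume that:
\begin{itemize}
\item[$(*)$] the set $U$ contains the orbits $x\in\Orb_0$ and $y\in\Orb_1$, and all the curves of the spaces $\M(y,x)$, $\M(p,x)$ and $\M(p,y)$ for $p\in V$.
\end{itemize}
Take a resolution for which (R1) holds with path classes in $U$. The evaluation can then be taken with values in $U$. Let $\tilde\Gamma\subset\tilde\Gamma_\star$ be the pull-backs of the universal cover $\tilde U$, and let $\tilde\sigma_\star$ be the lift of $\sigma_\star$ given by the base point $\tilde\star\in\tilde U$.

\begin{proposition}\label{prop:key}
There is a class $\theta\in H_0(\tilde\Gamma;\Z)$ which is invariant under the image of $\pi_1(V,\star)$ in $\pi_1(U,\star)$, and whose image in $H_0(\tilde\Gamma_\star;\Z)$ is the class of the vertex $\tilde\sigma_\star$.
\end{proposition}

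\begin{proof}
Since $V$ and $M$ are connected, we can choose $f$ so that $\star$ is its only local minimum and $V$ is a regular sublevel set. Then $\M_f(\star,x)=\M(\star,x)$. Each critical point $b$ of index $1$ is the origin of two lines $\gamma_b^\pm$. They end at $\star$ and have opposite weights. The loops $g_b=(\gamma_b^-)^{-1}\gamma_b^+$ with $b\in V$ generate $\pi_1(V,\star)$.

Forgetting the gradient lines defines continuous maps
$$\M_f(y,\star)\to\M(y,\emptyset)\quad(y\in\Orb_1),\qquad \N_f(\star,\star)\to\M(\star,\emptyset).$$
Partition their sources by the preimages of the steps. For $b\in V$ of index $1$ and $x\in\Orb_0$, partition $\M_f(b,x)$ according to the class in $U$ of the path from $b$ to $x(0)$. Leave the other hybrid spaces undivided, and let $w$ be given by lemma \ref{lem:weights}.

A \emph{lift} $\tilde z$ of an orbit or a critical point $z$ consists of $z$ and a point of $\tilde U$ above $z(0)$. If $u$ goes from $z$ to $z'$, let $\tilde z\cdot u$ be the lift of $z'$ reached by following the path class of $u$. The vertices of $\tilde\Gamma_\star$ are the pairs $(\tilde x,\alpha)$ and $(\tilde y,\sigma)$. For $v\in\M_f(x,\star)$ with $x\in\Orb_0$, let $\alpha(v)$ be the augmentation that contains the disc underlying $v$. Define
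\begin{align*}
P(\tilde a)&=\sum_{z\in\Orb_{|a|}}\ \sum_{u\in\M_f(a,z)}w(u)\ \tilde a\cdot u&&(a\in V,\ |a|\leq1),\\
\partial\tilde y&=\sum_{x\in\Orb_0}\ \sum_{u\in\M(y,x)}w(u)\ \tilde y\cdot u&&(y\in\Orb_1),\\
I(\tilde x)&=\sum_{v\in\M_f(x,\star)}w(v)\ [\tilde x,\alpha(v)]\ \in H_0(\tilde\Gamma;\Z)&&(x\in\Orb_0).
\end{align*}
These sums are finite. We extend the three maps linearly; they commute with the deck transformations.

\emph{First, $I\circ\partial=0$.} Suppose that $(u,v)\in\M(y,x)\times\M_f(x,\star)$ lies above the step $\sigma$. Then an edge of $\tilde\Gamma$ joins $(\tilde y,\sigma)$ to $(\tilde y\cdot u,\alpha(v))$. Therefore
$$I(\partial\tilde y)=\sum_\sigma\Big(\sum_{(u,v)\text{ above }\sigma}w(u)w(v)\Big)[\tilde y,\sigma].$$
Apply \eqref{eq:balance} to the preimage of $\sigma$ in $\M_f(y,\star)$. In a face $\M_f(y,b)\times\M_f(b,\star)$, the two points $(u',\gamma_b^+)$ and $(u',\gamma_b^-)$ lie above the same step, and their contributions cancel. Hence each inner sum above vanishes.

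\emph{Second, $IP(\tilde\star)$ maps to $\pm[\tilde\sigma_\star]$.} For the same reason, its image in $H_0(\tilde\Gamma_\star;\Z)$ is
$$\sum_\sigma\Big(\sum_{(u,v)\text{ above }\sigma}w(u)w(v)\Big)[\tilde\star,\sigma],$$
where $\sigma$ now runs over the steps through $\star$ and $(u,v)\in\M(\star,x)\times\M_f(x,\star)$. Apply \eqref{eq:balance} to $\N_f(\star,\star)$. No gradient line leaves $\star$, and the points of the faces $\N_f(\star,b)\times\M_f(b,\star)$ cancel in pairs. So the inner sum is $\pm1$ for $\sigma=\sigma_\star$, and $0$ otherwise.

\emph{Third, $IP(\tilde\star)$ is invariant.} Let $b\in V$ have index $1$, and let $\tilde b$ be the lift such that $\tilde b\cdot\gamma_b^-=\tilde\star$. Then $\tilde b\cdot\gamma^+_b=g_b\tilde\star$. The pieces of $\M_f(b,x)$ are the level sets of $u\mapsto\tilde b\cdot u$. So \eqref{eq:balance} says, coefficient by coefficient, that
$$P(g_b\tilde\star)-P(\tilde\star)=\pm\,\partial P(\tilde b).$$
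Applying $I$ gives $g_b\,IP(\tilde\star)=IP(\tilde\star)$.

We can thus take $\theta=\pm IP(\tilde\star)$.
\end{proof}

\begin{proposition}\label{prop:local}
Under the same assumptions, the image of $\ev:\Gen\to\pi_1(U,\star)$ contains the image of $\pi_1(V,\star)$.
\end{proposition}

\begin{proof}
Let $g$ be in the image of $\pi_1(V,\star)$. By proposition \ref{prop:key}, the vertices $\tilde\sigma_\star$ and $g\tilde\sigma_\star$ are homologous in $\tilde\Gamma_\star$. Hence they are joined by a path. Its projection is a Floer loop that evaluates to $g$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:gen}]
Apply proposition \ref{prop:local} with $V=U=M$.
\end{proof}

We record one more consequence.

\begin{lemma}\label{lem:cover}
For every $p\in M$ there is $x\in\Orb_0$ such that $\M(p,x)\neq\emptyset$.
\end{lemma}

\begin{proof}
The set $\Orb_0$ does not depend on the base point, so we may take $\star=p$. By proposition \ref{prop:key}, the vertex $\sigma_\star$ is connected to $\Gamma$. So it has an edge $(\beta,\alpha)$, and $\beta\subset\M(p,x)$ for some $x\in\Orb_0$.
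\end{proof}

\section{Relations and fundamental groups}\label{sec:rel}

\subsection{The complex of forks}
Let $x\in\Orb_0$. Consider the compactified spaces of configurations in $\M(\emptyset,x)$, or in $\M(y,x)$ with $y\in\Orb_1$, that carry one additional marked point. This point may lie anywhere on the configuration, including on its limit orbits. In the disjoint union of these spaces, collapse to a point the closed subset of configurations marked at their final point $x(0)$. Call the quotient $Z_x$. It is compact and Hausdorff. It is also connected, since the marked point can be moved to the final point. For $y\in\Orb_1^\star$, let $Z_y$ be a single point $o_y$.

Let $Z$ be the disjoint union of all these spaces. Evaluation at the marked point, together with $o_y\mapsto y(0)$, defines a continuous map $e:Z\to M$. By lemma \ref{lem:cover}, $e$ is onto.

All loops in a configuration are contractible in $M$. So each $z\in Z_x$ determines a homotopy class of paths from $e(z)$ to $x(0)$, which varies continuously with $z$. In other words, $Z_x\times_M\tilde M$ is a disjoint union of copies of $Z_x$, indexed by the lifts $\tilde x$ of $x$ to the universal cover $\tilde M$.

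A \emph{fork} from $x$ to $x'$ is a pair $(z,z')\in Z_x\times Z_{x'}$ with $e(z)=e(z')$. It determines a class of paths from $x(0)$ to $x'(0)$, which is a locally constant function of the fork. Choose any partition of the compact spaces of forks such that this class is constant on the pieces. One can take the connected components if they are finite in number. Let $\langle z,z'\rangle$ denote the piece that contains $(z,z')$.

\begin{definition}
The complex $\K$ has $\Orb_0\sqcup\Orb_1^\star$ as its set of vertices, and the pieces $\langle z,z'\rangle$ as oriented edges. It has one triangle, with boundary relation
$$\langle z,z'\rangle\langle z',z''\rangle=\langle z,z''\rangle,$$
for each triple of edges that arises from three points $z,z',z''$ with the same image in $M$.
\end{definition}

This complex is finite, and the path classes define an evaluation $\K\to M$. We define $j:\Gamma_\star\to\K$ as follows. A piece of $\M(z,\emptyset)$ goes to the vertex $z$. An edge $(\beta,\alpha)$ with $\beta\subset\M(y,x)$ goes to $\langle o_y,z_\beta\rangle$, where $z_\beta$ is a chosen element of $\beta$ marked at its initial point $y(0)$. The map $j$ commutes with the evaluations up to homotopy.

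\begin{definition}
The group of relations is $\Rel=\ker\big(j_*:\Gen\to\pi_1(\K,\star)\big)$.
\end{definition}

\subsection{Fundamental group}
The following argument is descent along the proper surjection $e$. It is of a classical kind; compare \cite[Expos\'e IX]{SGA} and \cite{Mac}.

\begin{proof}[Proof of theorem \ref{thm:rel}]
By theorem \ref{thm:gen}, the composition $\Gen\to\pi_1(\K,\star)\to\pi_1(M,\star)$ is onto. So it suffices to show that the second map is injective.

Let $\Pi$ be the edge path groupoid of $\K$. A \emph{potential} over an open set $O\subset M$, with target a vertex $x_0$, is a locally constant map $\lambda:e^{-1}(O)\to\Pi$ which sends points of $Z_x$ to paths from $x$ to $x_0$, and satisfies
\begin{equation}\label{eq:pot}
\langle z,z'\rangle=\lambda(z)\lambda(z')^{-1}
\end{equation}
for every fork above $O$.

Potentials exist near any $p\in M$. Indeed, choose $z_0\in e^{-1}(p)$ and set $\lambda(z)=\langle z,z_0\rangle$ on the compact set $e^{-1}(p)$. This map is locally constant, so it extends to a locally constant map on a neighbourhood of $e^{-1}(p)$. This neighbourhood contains $e^{-1}(O)$ for some open $O\ni p$. The triangles of $\K$ give \eqref{eq:pot} for the forks above $p$. As \eqref{eq:pot} is an open condition and the space of forks is compact, it holds above a smaller neighbourhood of $p$.

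If $\lambda$ and $\lambda'$ are two potentials over $O$, then by \eqref{eq:pot} the path $\lambda(z)^{-1}\lambda'(z)$ depends only on $e(z)$. It is a locally constant function on $O$, because $e$ is a closed surjection. It follows that the germs of potentials with target $\star$ form a covering space of $M$. Its fibre at $\star$ is not empty: take $z_0=o_\star$ above.

The pull-back of this covering to $\tilde M$ has a section. This section is a locally constant map $\lambda:Z\times_M\tilde M\to\Pi$ that satisfies \eqref{eq:pot} for any two points above the same point of $\tilde M$. Since $Z_x$ is connected, $\lambda$ takes a single value $\lambda(\tilde x)$ on the copy of $Z_x$ indexed by $\tilde x$. Thus an edge of $\K$ whose evaluation lifts to a path from $\tilde x$ to $\tilde x'$ is equal in $\Pi$ to $\lambda(\tilde x)\lambda(\tilde x')^{-1}$.

If an edge loop is contractible in $M$, its evaluation lifts to a closed path. The product of these expressions then telescopes, and the loop is trivial in $\Pi$.
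\end{proof}

In particular, $\Rel$ depends neither on the partition of the forks nor on the choice of the elements $z_\beta$.

\section{Applications}\label{sec:app}

\subsection{Generating $\pi_1(M)$ without the steps through $\star$}
\begin{proof}[Proof of theorems \ref{thm:gcd} and \ref{thm:count}]
Let $\theta$ be given by proposition \ref{prop:key} with $V=U=M$. It is a finite integer combination of components of $\tilde\Gamma$, and the sum of its coefficients is $1$. The components above $\Gamma_i$ form a $G$-set isomorphic to $G/G_i$. Since $\theta$ is invariant, they all have the same coefficient $m_i$, and $m_i=0$ if $[G:G_i]$ is infinite. Therefore
$$\sum_{m_i\neq0}m_i\,[G:G_i]=1,$$
which is the first assertion.

The index of the subgroup generated by all the $G_i$ divides every finite $[G:G_i]$, so this subgroup is $G$. As $G_i$ is generated by $b_1(\Gamma_i)$ elements, we get $\rho(G)\leq b_1(\Gamma)$.

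Finally, a component $\Gamma_i$ that has an edge contains at least one augmentation. So $b_1(\Gamma_i)$ is at most the number of its edges minus the number of its steps. Every edge is incident to exactly one step, and summing over these components gives $b_1(\Gamma)\leq\sum_y\nu(y)$.
\end{proof}

\begin{remark}
If $G$ is a finite $p$-group, or has no proper subgroup of finite index, then $G_i=G$ for some $i$. We do not know whether this always happens. Note also that the proof above needs integer weights, whereas rational ones would suffice for theorems \ref{thm:gen} and \ref{thm:rel}.
\end{remark}

\subsection{Higher degrees}
\begin{proof}[Proof of theorem \ref{thm:high}]
Choose $f$ so that $V$ and $V'$ are regular sublevel sets. Let $C_*$ be its Morse complex with coefficients in $L$, and let $C_*(V)\subset C_*(V')$ be the subcomplexes spanned by the critical points in $V$ and $V'$. Partition the spaces $\N_f(a,a')$ with $|a|=|a'|=k$ according to the path class, and apply lemma \ref{lem:weights}.

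Count configurations with their weights and with the parallel transport along their path classes. The products $\M_f(a,x)\times\M_f(x,a')$ with $x\in\Orb_k$ define a map $T:C_k\to C_k$. The $0$-dimensional spaces $\N_f(a,a')$ define maps $D:C_i\to C_{i+1}$. Equation \eqref{eq:balance} gives
$$\Id=\pm T\pm\partial D\pm D\partial\qquad\text{on }C_k.$$
The negative gradient flow preserves $V$ and $V'$. So the hypotheses imply $T(C_k)\subset C_k(V')$ and $D(C_{k-1}(V))\subset C_k(V')$. If $c\in C_k$ and $\partial c\in C_{k-1}(V)$, we conclude that $c\equiv\pm\partial Dc$ modulo $C_k(V')$. This proves the first assertion.

For the second, take $L=\Z[\pi_1(M)]$ and let $\hat V$ be the preimage of $V$ in $\tilde M$. Then $H_i(\tilde M,\hat V)=0$ for $i\leq k$. Since $k\geq2$, the space $\hat V$ is connected and $H_1(\hat V)=0$. So $V$ is connected, and $\pi_1(V)\to\pi_1(M)$ is onto with perfect kernel $\pi_1(\hat V)$. The inclusion extends to a map $V^+\to M$ which is an isomorphism on $\pi_1$. The map $V\to V^+$ preserves homology with coefficients in $L$. By the relative Hurewicz theorem for the universal covers, $V^+\to M$ is $k$-connected.
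\end{proof}

\section{An example from stable Morse theory}\label{sec:ex}

This section proves theorem \ref{thm:ex}. Write $M=B\times T^2$, where $B=\R^m/\Z^m$ and $m=2n-2\geq6$, and let $J$ be the standard complex structure. We first build a Morse function on $B$ in which a perfect group is created and then killed, following the idea behind Newman's contractible manifolds \cite{New}. The critical points that kill it disappear after stabilization, as in \cite{Dam}. We then realize this stabilization by a Hamiltonian, and show that its Floer curves follow the gradient of the original function.

\subsection{Setting}
Let $Q=\langle a_1,a_2\mid a_1^5=a_2^3=(a_1a_2)^2\rangle$ be the binary icosahedral group, of order $120$. Its presentation complex $X$, with two $1$-cells and two $2$-cells, is acyclic.

Let $g_0(b)=\sum_i\cos(2\pi b_i)$. Choose a small flow box $E\subset(0,\frac12)^m$ near the maximum $b=0$, lying above all the other critical values. After an increasing affine change of $g_0$, we can identify $E$ with $D^{m-1}\times[-5,2]$ in such a way that $g_0$ is the last coordinate. Fix $\eta>0$ so small that the slabs $S_i=\{|b_i|\leq\eta\}$ are disjoint from $E$. Every critical point of $g_0$ except the minimum lies in some slab.

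Introduce in $E$ two cancelling pairs of handles of indices $1$ and $2$, and above them two cancelling pairs of indices $2$ and $3$. The level between these two groups is a disc of dimension $m-1\geq5$, in which all embeddings of two circles are isotopic. So we may move the attaching circles of the last two $2$-handles off the first two $2$-handles, and make them spell the two relators of $Q$ in the $1$-handles. These two handles can then be attached first.

We obtain a Morse function $g$, equal to $g_0$ outside a compact subset of $\Int E$, with $g(E)=[-5,2]$ and with eight critical points in $E$:
\begin{itemize}
\item four of indices $1,1,2,2$, with values in $(-5,-4)$, such that $E\cap\{g\leq-3\}$ is homotopy equivalent to $X$;
\item four of indices $2,2,3,3$, with values in $(-\frac12,\frac12)$.
\end{itemize}
Set
$$A=\{g\leq-3\},\quad W=E\cap\{g\geq-2\},\quad V=A\times T^2,\quad U=(B\setminus W)\times T^2,$$
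and choose $\star\in\Int V$. The domain $V$ is connected, since $g$ has a single local minimum.

The space $B\setminus W$ is obtained by gluing $E\cap\{g<-2\}\simeq X$ to the complement of the ball $E$ along a disc. So $\pi_1(B\setminus W)\cong\Z^m*Q$. The factor $Q$ is carried by $A\cap E$, hence
\begin{equation}\label{eq:loop}
\text{some loop in $V$ is contractible in $M$ but not in $U$.}
\end{equation}

Seen from its top, $W$ is built from a disc with handles of index at least $m-3\geq3$, so it is simply connected. Let $\partial_-W=W\cap\{g=-2\}$. Since $E$ and $X$ are acyclic, excision gives $H_*(W,\partial_-W)=0$.

\begin{lemma}\label{lem:stab}
Let $q(v)=\pm v_1^2\pm v_2^2$, with at least one minus sign. There is a smooth function $\psi$ with compact support in $\Int W\times\{|v|<1\}$ such that $g+q+\psi$ has no critical point in $W\times\R^2$.
\end{lemma}

\begin{proof}
Let $F=g+q$, and let $Y=\{(b,v)\in W\times D^2:\ |F|\leq\frac12\}$, where $D^2$ is the unit disc. On $Y$ we have $|g|\leq\frac32$, so $Y$ avoids the top and the bottom of $W$. All the critical points of $F$ in $W\times\R^2$ are interior to $Y$.

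Let $\xi$ be a Morse--Smale gradient-like field for $g$ on $W$ which is vertical near the side of $E$, and let $\zeta=\nabla q-2q(v)v$. The field $\zeta$ is tangent to $\partial D^2$, and $dq(\zeta)=4(|v|^2-q^2)\geq0$ on $D^2$. Equality holds only if $v=0$ or $|q|=1$. At a point of $Y$ where $|q|=1$, we have $|g|\geq\frac12$ and therefore $dg(\xi)>0$. So $F$ increases strictly along $\xi+\zeta$ away from its critical points, and this field is tangent to the sides of $Y$. Thus $Y$ is a cobordism from $Y_-=\{F=-\frac12\}$ to $Y_+=\{F=\frac12\}$ which is a product along its sides.

Along a trajectory that joins two critical points, $q$ is monotone and tends to $0$ at both ends. This forces $v=0$. So the Morse complex of $F$ on $Y$ is a shift of that of $g$ on $W$, and $H_*(Y,Y_-)=0$.

Next, $Y$ is simply connected. For $(b,v)\in Y$, let $\ell$ be the point of $[-\frac12,\frac12]$ closest to $g(b)$. For $\mu\in[0,1]$, replace $v$ by $\mu v$ and move $b$ along $\xi$ to the level $\ell+\mu^2(g(b)-\ell)$. The value of $F$ becomes $(1-\mu^2)\ell+\mu^2F(b,v)$, which lies in $[-\frac12,\frac12]$. This is a deformation retraction of $Y$ onto $(W\cap\{|g|\leq\frac12\})\times\{0\}\simeq W$.

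The critical points of $F$ have indices between $3$ and $5$, and $\dim Y\geq8$. So $Y_-$ and $Y_+$ are simply connected too. By the $h$-cobordism theorem \cite{Mil}, applied relative to the sides, $F$ can be changed on a compact subset of $\Int Y$ into a function without critical points.
\end{proof}

\subsection{The Hamiltonian}
Let $h_0$ be a Morse function on $T^2$ with one minimum $v^0=0$, two saddles $v^1,v^2$ and one maximum $v^3$. We may suppose that, on disjoint discs of radius $2r$ around these points, $h_0$ equals $|v|^2$ and $q_j(v-v^j)$, $j=1,2,3$, up to constants, where the $q_j$ are as in lemma \ref{lem:stab}. The lemma does not apply to the positive form $|v|^2$. However, a rotation by almost a full turn has the same time one map as a small rotation in the opposite direction. We therefore set $q_0=-|v|^2$, and let $\psi_0,\dots,\psi_3$ be the functions that the lemma associates with $q_0,\dots,q_3$.

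For small $\epsilon>0$, let $h$ be a smooth function equal to $\epsilon h_0$ outside the disc $\{|v|<r\}$, and to $\varphi(|v|^2)$ inside, where $0<\varphi'<\pi$, and $\varphi'=\pi-\epsilon$ for $|v|\leq r/2$. For $0<\delta<r/2$, let $\tau=\epsilon\delta^2$ and
$$H_t(b,v)=h(v)+\tau\Big(g(b)+\psi_0\big(b,e^{-2\pi it}v/\delta\big)+\sum_{j=1}^3\psi_j\big(b,(v-v^j)/\delta\big)\Big).$$

\begin{lemma}\label{lem:orbits}
For $\epsilon$ small enough, the $1$-periodic orbits of $H$ are the constant loops $(b,v^j)$, where $b\notin W$ is a critical point of $g$. They are non degenerate, and their index is the sum of the Morse indices of $b$ for $g$ and of $v^j$ for $h_0$.
\end{lemma}

\begin{proof}
On the region $\delta\leq|v|\leq r$ we have $H=h+\tau g$. The flow preserves $|v|$, and at time $1$ it rotates $v$ by the angle $2\varphi'\in(0,2\pi)$. So this region contains no $1$-periodic orbit, and the two components of its complement are invariant.

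On the outer component, $H$ is autonomous, and its first and second derivatives are $O(\epsilon)$ uniformly in $\delta$. Its $1$-periodic orbits are too short to be non contractible, so they are constant by Yorke's estimate \cite{Y}. Near $B\times\{v^j\}$, the function $H$ equals $\tau(g+q_j+\psi_j)(b,(v-v^j)/\delta)$ up to a constant. Its critical points are therefore the announced ones.

On the inner component, let $F_0(b,v)=\tau(g+q_0+\psi_0)(b,v/\delta)$. Up to a constant, we have
$$H_t(b,v)=\pi|v|^2+F_0(b,e^{-2\pi it}v).$$
So the flow of $H$ is that of $F_0$, followed by the rotation $v\mapsto e^{2\pi it}v$. The two flows have the same time one map, and the previous argument applies to $F_0$.

Near each orbit, $H=h+\tau g$ is an autonomous Morse function whose Hessian has norm less than $2\pi$. This gives the last assertion.
\end{proof}

\subsection{Moduli spaces}
There are no sphere bubbles in a torus. Let $u=(b,v)$ be one of the cylinders of a configuration. Lift $b$ to a bounded map with values in $\R^m=\C^{n-1}$, and set $\bar b(s)=\int_0^1b(s,t)\,dt$. All the limits of cylinders are constant loops. So the paths $\bar b$ of the successive cylinders form a continuous path in $B$, which joins the projections of the two ends of the configuration.

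\begin{lemma}\label{lem:conf}
If $\delta$ is small enough, every configuration has the following properties.
\begin{enumerate}
\item $|b(s,t)-\bar b(s)|\leq C\tau$, for a constant $C$ independent of $\delta$.
\item Once the path $\bar b$ is in $A$, it stays in $A$.
\item Once the path $\bar b$ is outside a slab $S_i$, it stays outside $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:floer} gives $\partial_sb+i\partial_tb=\Phi$, where $\Phi=-c(s)\nabla_bH_t(u)$ is $O(\tau)$. The Fourier coefficients in $t$ satisfy $b_k'-2\pi kb_k=\Phi_k$. Since $b_k$ is bounded, we have for $k>0$
$$b_k(s)=-\int_0^\infty e^{-2\pi ks'}\Phi_k(s+s')\,ds',$$
and there is a similar formula for $k<0$. The Cauchy--Schwarz inequality gives
$$|b(s,t)-\bar b(s)|\leq\sum_{k\neq0}|b_k(s)|\leq2\|\Phi\|_\infty\int_0^\infty\frac{ds'}{\sqrt{e^{4\pi s'}-1}}=\frac12\|\Phi\|_\infty.$$
This proves (1).

Outside $W\times T^2$ we have $\nabla_bH=\tau\nabla g$. So, as long as $\bar b(s)$ stays at a fixed positive distance from $W$, averaging the equation gives
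$$\bar b'(s)=-c(s)\,\tau\,\big(\nabla g(\bar b(s))+O(\tau)\big),\qquad c(s)\geq0.$$
The compact hypersurfaces $\partial A$ and $\partial S_i$ are disjoint from $W$. The field $-\nabla g$ points strictly into $A$ along $\partial A$, and strictly out of $S_i$ along $\partial S_i$. Hence, for $\tau$ small, $g(\bar b)$ is non increasing while $\bar b$ is near $\partial A$, and the absolute value of the $i$-th coordinate of $\bar b$ is non decreasing while $\bar b$ is near $\partial S_i$. This proves (2) and (3).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ex}]
Take $\delta$ so small that $C\tau$ is less than the distance from $W$ to $A\cup\bigcup_iS_i$. Suppose that a configuration leaves $U$. At that moment $\bar b$ lies outside $A$ and outside all the slabs. By lemma \ref{lem:conf}, the path $\bar b$ starts outside $A$ and ends outside all the slabs.

In particular, the configuration does not start in $V$. By lemma \ref{lem:orbits}, if it starts at an orbit, this orbit lies above the maximum of $g$ and has index at least $m=2n-2$. If it ends at an orbit, this orbit lies above the minimum of $g$ or above one of the four lower critical points in $E$, and has index at most $4$. So a space $\M(y,x)$, $\M(y,\emptyset)$ or $\M(\emptyset,x)$ that contains such a configuration has dimension at least $2n-7$, $2n-2$ or $2n-4$ respectively. This proves (1).

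It also proves condition $(*)$ of section \ref{sec:gen}. Take any resolution for which (R1) holds with path classes in $U$. By proposition \ref{prop:local}, the loop \eqref{eq:loop} is homotopic in $U$ to a Floer loop. This proves (2).

Finally, (1) and $(*)$ say that finitely many compact families of curves lie in the open set $U$. By Gromov--Floer compactness this remains true after a $C^\infty$-small perturbation of the data. So the theorem also holds for nearby data. These include data that are generic in the sense of \cite{B}, with the resolution by components (see remark \ref{rk:classical}).
\end{proof}

\begin{remark}
By lemmas \ref{lem:orbits} and \ref{lem:conf}, the domain $V=V'$ satisfies the hypotheses of theorem \ref{thm:high} in all degrees up to $2n-3$. By \eqref{eq:loop}, the map $\pi_1(V)\to\pi_1(M)$ is not injective. So the perfect kernel in that theorem can be non trivial.
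\end{remark}

\end{document}
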